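\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{cond}{Condition}[section]

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\ul}{\overline{l}}
\newcommand{\dl}{\underline{l}}

\title{Optimal discrete hedging with directional views:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cai, Fukasawa, Rosenbaum and Tankov showed that, at high frequency, choosing rebalancing dates for an expectation-error criterion reduces to a continuous control problem, and that hitting times of two moving barriers are nearly optimal. We give a short proof of their theorem under the original assumptions. At a rebalancing date, the rescaled deviation from the target position equals one of the two barriers, and so solves a quadratic equation. Together with It\^o's formula, this equation determines the two time averages on which the criterion depends. The proof needs no estimate on exit times, no change of measure and no central limit theorem.
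\end{abstract}

\section{Introduction}

Suppose that a model tells an option trader to hold $X_t$ units of an asset with price $Y_t$ until a maturity $T$. If the position is adjusted only at stopping times $(\tau^n_j)_{j\geq 0}$, the terminal wealth misses its theoretical value by
\begin{equation}\label{error}
Z^n_T=\sum_{j\geq 0}X_{\tau^n_j}\big(Y_{\tau^n_{j+1}}-Y_{\tau^n_j}\big)-\int_0^TX_t\,dY_t .
\end{equation}
One would like to describe this error when trading is frequent, and then to select good dates.\\

\noindent For equidistant dates, the limit law of the rescaled error is studied in \cite{Roo,BKL,HM}. General stopping times are considered by Fukasawa \cite{F11}, who finds that skewed increments of $X$ add to the limit a term $\frac13\int_0^T s_t\,dY_t$. When $Y$ has a drift, this term may have positive mean. Cai, Fukasawa, Rosenbaum and Tankov \cite{CFRT} therefore ask for the best compromise between the mean of the error and its second moment. Their main result, Theorem 4.1 in \cite{CFRT}, turns this question into an optimization over the process $s$ and provides nearly optimal barriers.\footnote{Statement numbers and descriptions of proofs refer to the arXiv versions of the papers cited.}\\

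\noindent The difficult part of that theorem is the convergence of the first two moments of the rescaled error when the barriers are random, merely continuous, and keep moving between two trades. In \cite{CFRT}, the barriers are first frozen at the last trade, and the true and frozen exit times are compared by a time change. Conditional moments of the increments are then converted into limits of brackets through the Lenglart and Burkholder-Davis-Gundy inequalities. After localizations and changes of measure, a stable central limit theorem gives convergence in law, and uniform integrability gives the moments.\\

\noindent We replace this chain by two observations. First, the size of each trade is a root of a quadratic polynomial whose coefficients are continuous functions of the date \emph{of that trade}. Sums of third and fourth powers of the trades are thus exactly equal to weighted sums of first and second powers, whose limits are immediate. This holds path by path, so nothing has to be frozen and no conditional moment is computed. Second, the cross term in the second moment of the error can be handled by an orthogonal projection in $L^2$, so the limit law is not needed.\\

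\noindent Several ingredients come from earlier work. It\^o's formula for powers of the increments and the centering of the error at $\frac13\int s\,dY$ are both used in \cite{F11}, where frozen asymmetric barriers also appear, in connection with the equality case of Pearson's inequality. For symmetric barriers which are constant between trades, the square of each increment is known in advance. This is exploited pathwise by Brod\'en and Wiktorsson \cite{BW} to count trades and by Fukasawa \cite{F14} to evaluate fourth powers, and our quadratic relation extends their device to asymmetric moving barriers. Finally, Cai, Rosenbaum and Tankov \cite{CRT} obtain limits in probability of tracking costs for general moving domains. These limits are described by a linear equation linking an interior measure and a boundary measure, which is required to have a unique solution. Relation \eqref{balance} below is a counterpart of that equation for the four test functions $x,x^2,x^3,x^4$, and here it can be solved by substitution.\\

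\noindent Section \ref{sec:frame} sets out the framework and states the result on barriers. Section \ref{sec:opt} contains the main theorem. Complete proofs, which use only basic stochastic calculus, are in Appendix \ref{app:proofs}. In Appendix \ref{app:law}, on which the main theorem does not depend, we recover the convergence in law obtained in \cite{CFRT}.

\section{Framework and admissible rules}\label{sec:frame}

The assumptions and definitions in this section and the next are those of \cite{CFRT}.

\subsection{Dynamics and admissibility}

On a filtered probability space $(\Omega,\calF,\mathbb F,\mathbb P)$ satisfying the usual conditions, let
\[
dY_t=b^Y_t\,dt+\sigma^Y_t\,dW^Y_t,\qquad dX_t=b^X_t\,dt+\sigma^X_t\,dW^X_t,\qquad t\in[0,T].
\]
No restriction is put on the correlation of the $\mathbb F$-Brownian motions $W^X$ and $W^Y$.

\begin{asmp}\label{asmp}
The four coefficients are adapted and continuous on $[0,T]$. Almost surely, $\sigma^Y>0$ on $[0,T]$ and $\sigma^X>0$ on $[0,T)$. The process $\rho=b^Y/\sigma^Y$ satisfies $\bbE[\int_0^T\rho_t^2\,dt]<\infty$.
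\end{asmp}

\noindent This assumption is in force throughout. Let $\calH$ be the vector space of continuous adapted processes $H$ such that
\[
\bbE\Big[\int_0^T(1+\rho_t^2)H_t^2(\sigma^Y_t)^2\,dt\Big]<\infty .
\]
Note that $1/\sigma^Y\in\calH$. For $H\in\calH$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{L2}
\bbE\Big[\Big(\int_0^T|H_tb^Y_t|\,dt\Big)^2\Big]\leq T\,\bbE\Big[\int_0^T\rho_t^2H_t^2(\sigma^Y_t)^2\,dt\Big]<\infty,
\end{equation}
and therefore $\int_0^TH_t\,dY_t\in L^2$. Let $B$ be a Brownian motion independent of $\calF$, defined on an extension of the space. For $a,s\in\calH$ with $a^2\geq s^2$, set
\[
G_s=\frac13\int_0^Ts_t\,dY_t,\qquad
Z^*_{a,s}=G_s+\frac1{\sqrt6}\int_0^T\Big(a_t^2-\frac23s_t^2\Big)^{1/2}\sigma^Y_t\,dB_t .
\]
Conditioning on $\calF$, we find
\begin{equation}\label{momZ}
\bbE[Z^*_{a,s}]=\bbE[G_s],\qquad
\bbE[(Z^*_{a,s})^2]=\bbE[G_s^2]+\bbE\Big[\int_0^T\Big(\frac{a_t^2}6-\frac{s_t^2}9\Big)(\sigma^Y_t)^2\,dt\Big].
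\end{equation}

\noindent A \emph{discretization rule} consists, for each $n$, of stopping times $0=\tau^n_0\leq\tau^n_1\leq\cdots\leq T$ which almost surely reach $T$ after finitely many steps. Its hedging error is given by \eqref{error}.

\begin{cond}[Admissibility]\label{cond}
A discretization rule is admissible, with limiting variable $Z^*_{a,s}$, if $a,s\in\calH$, $a^2\geq s^2$ on $[0,T]$ almost surely, and for some positive sequence $\varepsilon_n\to0$,
\begin{equation}\label{mom}
\bbE[\varepsilon_n^{-1}Z^n_T]\to\bbE[Z^*_{a,s}],\qquad \bbE[(\varepsilon_n^{-1}Z^n_T)^2]\to\bbE[(Z^*_{a,s})^2].
\end{equation}
\end{cond}

\subsection{Rules based on moving barriers}

The next result is the part of Proposition 2.3 in \cite{CFRT} on which the main theorem rests. We prove it in Appendix \ref{app:hit}.

\begin{prop}[Admissibility of barrier rules]\label{prop:hit}
Let $\dl,\ul\in\calH$ be positive on $[0,T]$ and let $\varepsilon_n>0$ tend to zero. Then $\tau^n_0=0$ and
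\begin{equation}\label{rule}
\tau^n_{j+1}=\inf\big\{t>\tau^n_j:\ X_t-X_{\tau^n_j}\notin(-\varepsilon_n\dl_t,\varepsilon_n\ul_t)\big\}\wedge T
\end{equation}
define an admissible rule, for which \eqref{mom} holds with
\begin{equation}\label{as}
s=\dl-\ul,\qquad a^2=s^2+\dl\,\ul .
\end{equation}
\end{prop}

\noindent The origin of \eqref{as} is algebraic. Put $p=\dl\,\ul$. The numbers $\dl_t$ and $-\ul_t$ are the roots of $x^2=s_tx+p_t$. Multiplying this equation by $x$ and by $x^2$, and substituting the first result into the second, we get
\begin{equation}\label{alg}
x^3=s_t\,x^2+p_t\,x,\qquad x^4=a_t^2\,x^2+s_tp_t\,x\qquad\text{for }x\in\{\dl_t,-\ul_t\}.
\end{equation}
We will sum these identities over the trades. The terms in $x^2$ produce the quadratic variation of $X$, while the terms in $x$ are negligible because increments telescope. Only the coefficients $s$ and $a^2$ survive.

\section{Expectation-error optimization}\label{sec:opt}

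Admissible rules are compared through the first two moments of their limiting variables.

\begin{dfn}[Non dominated couple]
A couple $(m,v)\in(\mathbb R^+)^2$ is dominated if some admissible rule has $\bbE[Z^*_{a,s}]\geq m$ and $\bbE[(Z^*_{a,s})^2]<v$. The remaining couples form the non domination domain.
\end{dfn}

\begin{dfn}[Nearly efficient couple]
A non dominated couple $(m,v)$ is nearly efficient if, for every $\eta>0$, some admissible rule has $\bbE[Z^*_{a,s}]=m$ and $\bbE[(Z^*_{a,s})^2]\leq v+\eta$. It is efficient if this also holds for $\eta=0$.
\end{dfn}

\noindent The continuous control problem concerns the family $\calZ_T$ of the variables
\[
Z_{T,s}=\frac13\int_0^Ts_t\,dY_t+\frac1{3\sqrt2}\int_0^Ts_t\sigma^Y_t\,dB_t,\qquad s\in\calH .
\]
Domination and efficiency \emph{with respect to $\calZ_T$} are defined as above, with processes $s\in\calH$ in place of admissible rules and $Z_{T,s}$ in place of $Z^*_{a,s}$.

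\begin{theo}[Theorem 4.1 in \cite{CFRT}]\label{main}
Under Assumption \ref{asmp}:
\begin{itemize}
\item[(i)] A couple is non dominated if and only if it is non dominated with respect to $\calZ_T$.
\item[(ii)] If $(m^*,v^*)$ is efficient with respect to $\calZ_T$, with optimal process $s^*$, then it is nearly efficient. More precisely, for every $\delta>0$, the rule \eqref{rule} with barriers
\begin{equation}\label{barriers}
\dl^\delta_t=\sqrt{\frac{(s^*_t)^2}4+\frac{6\delta}{(\sigma^Y_t)^2}}+\frac{s^*_t}2,\qquad
\ul^\delta_t=\sqrt{\frac{(s^*_t)^2}4+\frac{6\delta}{(\sigma^Y_t)^2}}-\frac{s^*_t}2
\end{equation}
is admissible, and its limiting variable satisfies
\[
\bbE[Z^*_{a,s}]=m^*,\qquad \bbE[(Z^*_{a,s})^2]=v^*+\delta T .
\]
\end{itemize}
\end{theo}

\noindent The proof is given in Appendix \ref{app:main}. It shows that no admissible rule does better than the corresponding element of $\calZ_T$, and that every element of $\calZ_T$ is matched by a barrier rule up to an additional $\delta T$ in the second moment.

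\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:hit}}\label{app:hit}

Set $L=\dl\vee\ul\in\calH$ and $\ell=\min_{t\leq T}(\dl_t\wedge\ul_t)>0$, and take $a\geq0$ in \eqref{as}. Since $a^2=\dl^2-\dl\,\ul+\ul^2$, we have $|s|\leq a\leq L$. In particular $a,s\in\calH$.

The $\tau^n_j$ are stopping times, as successive hitting times of closed sets by continuous adapted processes. They increase strictly until they reach $T$. If $\tau^n_{j+1}<T$, then $|X_{\tau^n_{j+1}}-X_{\tau^n_j}|\geq\varepsilon_n\ell$. The paths of $X$ being uniformly continuous, $T$ is reached after finitely many steps. It remains to prove \eqref{mom}.

Define the rescaled deviation by $U^n_0=0$ and
\[
U^n_t=\varepsilon_n^{-1}(X_{\tau^n_j}-X_t),\qquad t\in(\tau^n_j,\tau^n_{j+1}].
\]
This process is adapted and left continuous, and $\varepsilon_n^{-1}Z^n_T=\int_0^TU^n_t\,dY_t$. By continuity of $X$ and of the barriers,
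\begin{equation}\label{exit}
|U^n|\leq L\ \text{ on }[0,T],\qquad U^n_{\tau^n_j}\in\{\dl_{\tau^n_j},-\ul_{\tau^n_j}\}\ \text{ whenever }0<\tau^n_j<T.
\end{equation}

\subsubsection*{Part 1: Averaging lemma}

\begin{lem}\label{lem}
Let $g$ be a measurable process with $\int_0^T|g_t|\,dt<\infty$ almost surely. Then, in probability,
\begin{equation}\label{avg}
\int_0^Tg_tU^n_t\,dt\to\frac13\int_0^Tg_ts_t\,dt,\qquad
\int_0^Tg_t(U^n_t)^2\,dt\to\frac16\int_0^Tg_ta_t^2\,dt .
\end{equation}
\end{lem}

\begin{proof}
For $k=1,\dots,4$, define random signed measures on $[0,T)$ by
\[
\mu^n_k(h)=\varepsilon_n^2\sum_{j:\,0<\tau^n_j<T}h_{\tau^n_j}\,(U^n_{\tau^n_j})^k,\qquad
\nu^n_k(h)=\binom k2\int_0^Th_t\,(U^n_t)^{k-2}\,d\qv{X}_t,
\]
where $\nu^n_1=0$. Apply It\^o's formula to $(X_{\tau^n_j}-X_\cdot)^k$ between $\tau^n_j\wedge t$ and $\tau^n_{j+1}\wedge t$, sum over $j$ and multiply by $\varepsilon_n^{2-k}$. This gives, for all $t\in[0,T]$,
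\begin{equation}\label{ito}
(\mu^n_k-\nu^n_k)\big([0,t)\big)=-\varepsilon_n^2(U^n_t)^k-k\varepsilon_n\int_0^t(U^n_u)^{k-1}\,dX_u .
\end{equation}
Since $|U^n|\leq L$, the last term has, almost surely, a drift of total variation $O(\varepsilon_n)$ and a bracket $O(\varepsilon_n^2)$. Hence the right hand side of \eqref{ito} tends to zero in probability, uniformly in $t$. It suffices to prove that every subsequence has a further subsequence along which \eqref{avg} holds almost surely. So we may assume that \eqref{ito} tends to zero uniformly in $t$ almost surely, for $k=1,\dots,4$. We fix such an $\omega$; the rest of the argument is deterministic.\\

\noindent The measures $\mu^n_2$ are positive and their masses converge to $\qv{X}_T$ by \eqref{ito}. By \eqref{exit}, $\ell\leq|U^n_{\tau^n_j}|\leq\max L$ at each of their atoms. Thus $|\mu^n_k|\leq C\mu^n_2$ with $C=C(\omega)$ independent of $n$, and also $|\nu^n_k|\leq C\,d\qv{X}$. The measures $\mu^n_k-\nu^n_k$ are therefore bounded in total variation. As every $h\in C[0,T]$ is a uniform limit on $[0,T)$ of linear combinations of indicators of intervals $[0,t)$, we obtain
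\begin{equation}\label{balance}
\mu^n_k(h)-\nu^n_k(h)\to0,\qquad h\in C[0,T],\quad k=1,\dots,4 .
\end{equation}
For $k=1$ and $k=2$, this reads $\mu^n_1(h)\to0$ and $\mu^n_2(h)\to\int_0^Th_t\,d\qv{X}_t$. Now \eqref{alg} applies at every atom by \eqref{exit}, and $s$, $p$, $a$ are continuous. Hence
\begin{align*}
\mu^n_3(h)&=\mu^n_2(sh)+\mu^n_1(ph)\to\int_0^Th_ts_t\,d\qv{X}_t,\\
\mu^n_4(h)&=\mu^n_2(a^2h)+\mu^n_1(sph)\to\int_0^Th_ta_t^2\,d\qv{X}_t .
\end{align*}
Using \eqref{balance} for $k=3$ and $k=4$, we deduce
\[
3\int_0^Th_tU^n_t\,d\qv{X}_t\to\int_0^Th_ts_t\,d\qv{X}_t,\qquad
6\int_0^Th_t(U^n_t)^2\,d\qv{X}_t\to\int_0^Th_ta_t^2\,d\qv{X}_t .
\]
The functions $U^n$, $s$ and $a$ are bounded by $\max L$, so these limits extend by density from $C[0,T]$ to all $h\in L^1(d\qv{X})$. Since $\sigma^X>0$ on $[0,T)$, we can take $h=g/(\sigma^X)^2$, which gives \eqref{avg}.
\end{proof}

\subsubsection*{Part 2: Proof of \eqref{mom}}

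Let $V^n=U^n-s/3$, so that $|V^n|\leq2L$. Writing $(V^n)^2=(U^n)^2-\frac23sU^n+\frac19s^2$, we get from Lemma \ref{lem} that, for every $g$ as in that lemma,
\begin{equation}\label{avgV}
\int_0^Tg_tV^n_t\,dt\to0,\qquad
\int_0^Tg_t(V^n_t)^2\,dt\to\int_0^Tg_t\Big(\frac{a_t^2}6-\frac{s_t^2}9\Big)dt
\end{equation}
in probability. We split the error as
\begin{equation}\label{split}
\varepsilon_n^{-1}Z^n_T=G_s+A^n_T+M^n_T,\qquad
A^n_t=\int_0^tV^n_ub^Y_u\,du,\qquad M^n_t=\int_0^tV^n_u\sigma^Y_u\,dW^Y_u,
\end{equation}
and combine \eqref{avgV} with dominated convergence three times.
\begin{itemize}
\item We have $|A^n_T|\leq2\int_0^TL_t|b^Y_t|\,dt$, which is in $L^2$ by \eqref{L2}. Taking $g=b^Y$ shows that $A^n_T\to0$ in $L^2$.

\item We have $\qv{M^n}_T\leq4\int_0^TL_t^2(\sigma^Y_t)^2\,dt$, which is integrable. Thus $\bbE[M^n_T]=0$, and taking $g=(\sigma^Y)^2$ shows that
\[
\bbE[(M^n_T)^2]=\bbE[\qv{M^n}_T]\to\bbE\Big[\int_0^T\Big(\frac{a_t^2}6-\frac{s_t^2}9\Big)(\sigma^Y_t)^2\,dt\Big].
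\]

\item By the It\^o isometry, the integrals $\int_0^T\phi_t\,dW^Y_t$, with $\phi$ predictable and $\bbE[\int_0^T\phi_t^2\,dt]<\infty$, form a closed subspace of $L^2$. It contains every $M^n_T$. Let $\int_0^T\psi_t\,dW^Y_t$ be the orthogonal projection of $G_s$ on this subspace. The variable $2\int_0^T|\psi_t|\sigma^Y_tL_t\,dt$ is integrable by the Cauchy-Schwarz inequality, so taking $g=\psi\sigma^Y$ shows that
\[
\bbE[G_sM^n_T]=\bbE\Big[\int_0^T\psi_t\sigma^Y_tV^n_t\,dt\Big]\to0 .
\]
\end{itemize}
Since $G_s+M^n_T$ is bounded in $L^2$, the term $A^n_T$ has no effect on the limits of the first two moments of \eqref{split}. By the last two points, these limits are the right hand sides in \eqref{momZ}. This proves \eqref{mom}. \qed

\subsection{Proof of Theorem \ref{main}}\label{app:main}

The variable $Z_{T,s}$ has mean $\bbE[G_s]$ and second moment $\bbE[G_s^2]+\frac1{18}\bbE[\int_0^Ts_t^2(\sigma^Y_t)^2\,dt]$. Comparing with \eqref{momZ}, we see that every admissible rule satisfies
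\begin{equation}\label{gap}
\bbE[Z^*_{a,s}]=\bbE[Z_{T,s}],\qquad
\bbE[(Z^*_{a,s})^2]=\bbE[Z_{T,s}^2]+\frac16\,\bbE\Big[\int_0^T(a_t^2-s_t^2)(\sigma^Y_t)^2\,dt\Big].
\end{equation}
Conversely, take any $s\in\calH$ and $\delta>0$, and define barriers by \eqref{barriers} with $s$ in place of $s^*$. They are positive, continuous and adapted. They are bounded by $|s|+\sqrt{6\delta}/\sigma^Y$, and so belong to $\calH$. Their difference is $s$ and their product is $6\delta/(\sigma^Y)^2$. By Proposition \ref{prop:hit} and \eqref{gap}, they define an admissible rule with
\begin{equation}\label{match}
\bbE[Z^*_{a,s}]=\bbE[Z_{T,s}],\qquad \bbE[(Z^*_{a,s})^2]=\bbE[Z_{T,s}^2]+\delta T .
\end{equation}

\noindent If an admissible rule dominates $(m,v)$, so does the corresponding $Z_{T,s}$, by \eqref{gap} and $a^2\geq s^2$. If some $Z_{T,s}$ dominates $(m,v)$, so does the rule in \eqref{match} as soon as $\delta T<v-\bbE[Z_{T,s}^2]$. This proves (i).\\

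\noindent In (ii), efficiency with respect to $\calZ_T$ gives $\bbE[Z_{T,s^*}]=m^*$ and $\bbE[Z_{T,s^*}^2]\leq v^*$. The inequality is an equality, since otherwise $Z_{T,s^*}$ would dominate $(m^*,v^*)$. The announced moments are then \eqref{match} with $s=s^*$. Finally, $(m^*,v^*)$ is non dominated by (i), and choosing $\delta=\eta/T$ shows that it is nearly efficient. \qed

\section{Convergence in law}\label{app:law}

Proposition 2.3 in \cite{CFRT} also asserts that the error process $\int_0^\cdot U^n_t\,dY_t$ of the rule \eqref{rule} converges in law in $C[0,T]$ to
\begin{equation}\label{limit}
\frac13\int_0^\cdot s_t\,dY_t+\int_0^\cdot c_t\,dB_t,\qquad c=\Big(\frac{a^2}6-\frac{s^2}9\Big)^{1/2}\sigma^Y .
\end{equation}
This follows from \eqref{avgV} by the usual argument, as in \cite{F11}. We use the following special case of a theorem of Jacod \cite{J97}, see also Theorem IX.7.3 in \cite{JS}.

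\begin{theo}\label{jacod}
Let $W$ be an $\mathbb F$-Brownian motion, let $c$ be a continuous adapted process, and let $M^n=\int_0^\cdot\phi^n_t\,dW_t$ be square integrable martingales. Suppose that $\qv{M^n,W}_t\to0$ and $\qv{M^n}_t\to\int_0^tc_u^2\,du$ in probability for every $t\leq T$. Then $M^n$ converges stably in law in $C[0,T]$ to $\int_0^\cdot c_t\,dB_t$, where $B$ is a Brownian motion independent of $\calF$.
\end{theo}

\noindent The martingales in \eqref{split} satisfy these hypotheses with $W=W^Y$: take $g=\sigma^Y\mathbf 1_{[0,t]}$ and $g=(\sigma^Y)^2\mathbf 1_{[0,t]}$ in \eqref{avgV}. The choice $g=b^Y\mathbf 1_{[0,t]}$ gives $A^n_t\to0$ in probability. This convergence is uniform in $t$, because all the $A^n$ have the Lipschitz constant $2\max_{t\leq T}L_t|b^Y_t|$. Since the convergence of $M^n$ is stable, it holds jointly with $\frac13\int_0^\cdot s_t\,dY_t$. Hence $\int_0^\cdot U^n_t\,dY_t=\frac13\int_0^\cdot s_t\,dY_t+A^n+M^n$ converges in law to \eqref{limit}.

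\begin{thebibliography}{10}

\bibitem{BKL}
D.~Bertsimas, L.~Kogan, and A.~W. Lo.
\newblock When is time continuous?
\newblock {\em Journal of Financial Economics}, 55(2):173--204, 2000.

\bibitem{BW}
M.~Brod\'en and M.~Wiktorsson.
\newblock Hedging errors induced by discrete trading under an adaptive trading strategy.
\newblock arXiv:1004.4526, 2010.

\bibitem{CFRT}
J.~Cai, M.~Fukasawa, M.~Rosenbaum, and P.~Tankov.
\newblock Optimal discretization of hedging strategies with directional views.
\newblock {\em SIAM Journal on Financial Mathematics}, 7(1):34--69, 2016. arXiv:1407.4570.

\bibitem{CRT}
J.~Cai, M.~Rosenbaum, and P.~Tankov.
\newblock Asymptotic optimal tracking: feedback strategies.
\newblock arXiv:1603.09472, 2016.

\bibitem{F11}
M.~Fukasawa.
\newblock Discretization error of stochastic integrals.
\newblock {\em Annals of Applied Probability}, 21(4):1436--1465, 2011. arXiv:1004.2107.

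\bibitem{F14}
M.~Fukasawa.
\newblock Efficient discretization of stochastic integrals.
\newblock {\em Finance and Stochastics}, 18(1):175--208, 2014. arXiv:1204.0637.

\bibitem{HM}
T.~Hayashi and P.~A. Mykland.
\newblock Evaluating hedging errors: an asymptotic approach.
\newblock {\em Mathematical Finance}, 15(2):309--343, 2005.

\bibitem{J97}
J.~Jacod.
\newblock On continuous conditional Gaussian martingales and stable convergence in law.
\newblock {\em S\'eminaire de Probabilit\'es}, 31:232--246, 1997.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\newblock {\em Limit Theorems for Stochastic Processes}.
\newblock Springer, second edition, 2003.

\bibitem{Roo}
H.~Rootz\'en.
\newblock Limit distributions for the error in approximations of stochastic integrals.
\newblock {\em Annals of Probability}, 8(2):241--251, 1980.

\end{thebibliography}

\end{document}
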